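# The Pfaffian decomposition formula and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopatin's decomposition formula removes two columns of equal length from a block partial linearization of the Pfaffian. We show that it is the top-degree part of a special case of a product formula, valid for an arbitrary alternating contraction and for alternating blocks. We then prove a converse: the identities imposed by the product formula generate all relations among the symplectic invariants of several matrices, over every commutative ring. The same method gives all relations for the special orthogonal groups when 2 is invertible. As consequences we prove a conjecture of Lopatin in characteristic two and a conjecture of Moakher and Quast.

## 1. Results

We write $\det(1-tX)=\sum_k(-t)^k\sigma_k(X)$. *Alternating* means skew-symmetric with zero diagonal, and $Y_I$ denotes a principal submatrix. The Pfaffian is $0$ in odd size and $1$ in size zero. Invariants are those of group schemes.

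### 1.1. What was known

Amitsur's formula [A], in the form given in [RS], is
$$\det\Big(1-\sum_a t_aX_a\Big)=\prod_c\det(1-t^cX_c).$$
Here $c$ runs over primitive words up to rotation, and $t^c$, $X_c$ are the products along $c$. Lopatin [L1, Theorems 2 and 3] extended it to partial linearizations of $\operatorname{Pf}(X-X^T)$ for block matrices. His purpose was to describe invariants of tuples of matrices under conjugation by classical groups.

The best results on that problem known to me are the following, over infinite fields.

* In characteristic zero, Procesi [P] gave generators and relations for $GL$, $O$ and $Sp$.
* For $GL$ in any characteristic, they are due to Donkin [D1] and Zubkov [Z1]; see also [DP2].
* In odd characteristic, generators are due to Zubkov [Z2] for $O$ and $Sp$, and to Lopatin [L2] for $SO$. Lopatin, building on [Z3], found the relations for $O$ [L3, L4] and $Sp$ [L5].
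* For $Sp$ in characteristic two, even the relations valid in all sizes were only conjectured [L4, Conjecture 1.2].
* For general $SO_{2h}$, I know of relations only in characteristic zero; see [W] and the work of Rogora cited there.

### 1.2. The product formula

For alternating matrices of the same size put
$$\langle Y,Y'\rangle=\sum_I\operatorname{Pf}(Y_I)\operatorname{Pf}(Y'_I).$$
Up to sign, this is the Pfaffian of $\left(\begin{smallmatrix}Y&1\\-1&-Y'\end{smallmatrix}\right)$; see [O, §3]. Hence $\langle Y,Y'\rangle^2=\det(1-YY')$.

Take a finite alphabet with an involution $*$, possibly with fixed letters, and put $(a_1\cdots a_l)^*=a_l^*\cdots a_1^*$. A *cycle* is a primitive word up to rotation and $*$. A cycle $c$ is *symmetric* if $c^*$ is a rotation of $c$. In that case $c=uv$ with $u=u^*$ nonempty and $v=v^*$.

Consider square matrices over a commutative ring, indexed by an ordered set $\mathrm{in}\sqcup\mathrm{out}$ with $|\mathrm{out}|$ even. Let $\Gamma$ be any alternating matrix supported on $\mathrm{in}\times\mathrm{in}$. For each letter $a$ choose a matrix $M_a$, such that $M_{a^*}=-M_a^T$ and $M_a$ is alternating if $a=a^*$. With indeterminates $t_a=t_{a^*}$, put
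$$M=\sum_at_aM_a,\qquad M_{a_1\cdots a_l}=M_{a_1}\Gamma M_{a_2}\cdots\Gamma M_{a_l}.$$
Define
$$\Phi_c(t)=\sum_k(-t)^ke_k(c)=\begin{cases}\det(1-tM_c\Gamma)&c\text{ not symmetric},\\ \langle tM_u,\Gamma M_v\Gamma\rangle&c=uv\text{ symmetric},\end{cases}$$
where $\Gamma M_v\Gamma$ means $\Gamma$ if $v$ is empty.

**Theorem A.** *As formal power series,*
$$\sum_{I\subseteq\mathrm{in}}\operatorname{Pf}(\Gamma_I)\operatorname{Pf}(M_{I\cup\mathrm{out}})=\prod_{\text{cycles }c}\Phi_c(t^c)\cdot\operatorname{Pf}\Big(\sum_{w\ne\emptyset}t^w(M_w)_{\mathrm{out}}\Big).\tag{1}$$

Lopatin's theorem is the top-degree part of the case in which no letter is fixed and $\Gamma$ joins two columns by an identity matrix (§2). Formula (1) can remove many columns at once, or a single column carrying a symplectic form. It covers true Pfaffians of alternating blocks, and it holds in every degree. Its proof is short; the main work is the converse.

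### 1.3. The converse

Let $R=\mathbb Z\langle x_1,x_1^*,\dots,x_d,x_d^*\rangle$. Let $\mathfrak m$ be the span of the nonempty words, and let $\mathfrak m^\pm=\{y\in\mathfrak m:y^*=\pm y\}$. The words $w=w^*$ and the sums $w+w^*$ with $w\neq w^*$ form a basis of $\mathfrak m^+$. The nonzero $w-w^*$, up to sign, form a basis of $\mathfrak m^-$. A *generic* element is a finite combination $\sum t_bb$ of basis elements with independent indeterminate coefficients.

Let $F$ be the polynomial ring over $\mathbb Z$ on symbols $e_k(c)$ of degree $k|c|$, where $k\ge1$ and $c$ is a cycle in the $x_i,x_i^*$. Form $\Phi_c(t)\in F[[t]]$ from these symbols. Put $D_c=\Phi_c^2$ for symmetric $c$, and $D_c=\Phi_c$ otherwise. Define a linear map $\operatorname{Tr}:\mathfrak m\to F_{\mathbb Q}$, invariant under rotation and $*$, by
$$\sum_{l\geq1}\operatorname{Tr}(c^l)t^l/l=-\log D_c(t).$$
For a square matrix $\mathbf x$ whose entries are power series without constant term and with coefficients in $\mathfrak m$, put
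$$\mathbf D(1-\mathbf x)=\exp\Big(-\sum_{l\geq1}\frac{\operatorname{Tr}(\mathbf x^l)}l\Big),\qquad \mathbf P=\mathbf D^{1/2},\qquad \mathbf P(1-t\mathbf x)=\sum_k(-t)^k\pi_k(\mathbf x).$$
For generic $y\in\mathfrak m^+$, the series $\mathbf P(1-y)$ is the product over cycles in (1), with the words of $y$ as letters. Its coefficients lie in $F$ (Lemma 2). For example, $\pi_2(x_1+x_1^*)=e_2(x_1)-e_1(x_1x_1^*)$.

Let $X_i$ be generic $\nu\times\nu$ matrices and put $X_i^*=B^{-1}X_i^TB$. Here $B$ is the standard symplectic matrix $J$ in the symplectic case, and $B=1$ in the orthogonal case. Define the evaluation homomorphism by $\operatorname{ev}D_c(t)=\det(1-t\,c(X))$. It is defined over $\mathbb Z[\frac12]$. In the symplectic case it is defined over $\mathbb Z$, by §1.2 with $M_a=a(X)J^{-1}$ and $\Gamma=J$.

For $n=2h$, introduce further symbols $p_\beta$, indexed by multisets of $h$ basis elements of $\mathfrak m^-$. Put $\mathbf p(\sum t_bb)=\sum t^\beta p_\beta$. In the orthogonal case with $\nu=n$, put $\operatorname{ev}\mathbf p(y)=\operatorname{Pf}y(X)$.

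**Theorem B.** *Let $A$ be a commutative ring. Evaluation gives the following presentations, where each equation stands for all of its coefficients.*

**(a)** *$A[M_{2n}^d]^{Sp_{2n}}$ is the quotient of $A\otimes F$ by*
$$\pi_k(y)=0\qquad(k>n,\ y\in\mathfrak m^+\text{ generic}).$$

**(b)** *If $\frac12\in A$, then $A[M_n^d]^{O_n}$ is the quotient of $A\otimes F$ by*
$$\pi_k\begin{pmatrix}x&y\\z&x^*\end{pmatrix}=0\qquad(k>n;\ x\in\mathfrak m\text{ and }y,z\in\mathfrak m^-\text{ generic}).$$

**(c)** *If $\frac12\in A$ and $n=2h$, then $A[M_n^d]^{SO_n}$ is the quotient of $A\otimes F[p_\beta]$ by the relations in (b) together with*
$$\mathbf p\big((1-x)y(1-x)^*\big)=\mathbf D(1-x)\,\mathbf p(y),\tag{2}$$
$$\mathbf p(y)\,\mathbf p(z)=(-1)^h\pi_h(yz),\tag{3}$$
*for generic $x\in\mathfrak m$ and $y,z\in\mathfrak m^-$.*

If $\mathrm{out}$ is empty and $|\mathrm{in}|=2n$, the left side of (1) has degree at most $n$. So the coefficients of higher degree on the right vanish. Part (a) says that these vanishing coefficients generate all relations.

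Part (a) is new in characteristic two and over $\mathbb Z$. In odd characteristic it replaces the two-parameter family of relations in [L5] by a one-parameter family. Part (c) is new in positive characteristic. Over infinite fields, part (b) is a form of Lopatin's theorem; we include it because (c) needs it. For odd $n$, the groups $SO_n$ and $O_n$ have the same matrix invariants. We do not treat orthogonal groups in characteristic two.

In §8 we deduce Lopatin's conjecture and the conjecture of Moakher and Quast [MQ]. We also extend their comparison theorem for pseudocharacters to all $\mathbb Z[\frac12]$-algebras.

**Sources of the method.** Pairing a cycle with its reverse to extract a square root is familiar from the Kac–Ward formula. The reduction to vector invariants and the use of good filtrations follow Procesi, Donkin, Zubkov and De Concini–Procesi. Lemma 4 is a stable form of skew Howe duality; compare [AR].

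## 2. Proof of Theorem A

We may take all entries to be indeterminates over $\mathbb Z$, subject only to the stated symmetries. A series with constant term $1$ is then determined by its square.

We have $M_{w^*}=-M_w^T$. So $M_w$ is alternating for $w=w^*$, and $\det(1-tM_c\Gamma)$ depends only on the cycle $c$. For symmetric $c$ this determinant equals $\Phi_c(t)^2$. Thus $\Phi_c$ is well defined.

Apply Amitsur's formula to the matrices $M_a\Gamma$. A nonsymmetric cycle consists of two rotation classes, and a symmetric cycle of one. Hence $\det(1-M\Gamma)=\prod_c\Phi_c(t^c)^2$, that is,
$$\langle M,\Gamma\rangle=\prod_c\Phi_c(t^c).$$

Put $\widetilde M=(1-M\Gamma)^{-1}M=\sum_wt^wM_w$. Let $\Delta$ be a generic alternating matrix supported on $\mathrm{out}\times\mathrm{out}$. The factorization
$$1-M(\Gamma+\Delta)=(1-M\Gamma)(1-\widetilde M\Delta)$$
gives $\langle M,\Gamma+\Delta\rangle=\langle M,\Gamma\rangle\langle\widetilde M,\Delta\rangle$. Take the part of degree $|\mathrm{out}|/2$ in $\Delta$ and cancel $\operatorname{Pf}(\Delta_{\mathrm{out}})$. We obtain
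$$\sum_{I\subseteq\mathrm{in}}\operatorname{Pf}(\Gamma_I)\operatorname{Pf}(M_{I\cup\mathrm{out}})=\langle M,\Gamma\rangle\operatorname{Pf}(\widetilde M_{\mathrm{out}}).\tag{4}$$
This proves (1). ∎

**Recovering Lopatin's formula.** Let $\operatorname{Pf}_\delta$ be the coefficient of $t^\delta$ in $\operatorname{Pf}M$, where $2|\delta|$ is the size of $M$. Let $\operatorname{Pf}^{\mathrm{out}}_\beta$ be the coefficient of $s^\beta$ in $\operatorname{Pf}\sum_ws_w(M_w)_{\mathrm{out}}$, where $s_w=s_{w^*}$. The top-degree part of (1) reads
$$\operatorname{Pf}(\Gamma_{\mathrm{in}})\operatorname{Pf}_\delta=\sum_{\beta,\gamma}\operatorname{Pf}^{\mathrm{out}}_\beta\prod_c(-1)^{\gamma_c}e_{\gamma_c}(c).$$
The sum is over multisets $\beta$ of words up to $*$, and multisets $\gamma$ of cycles, of total multidegree $\delta$.

Now let $M_j=-M_{j^*}^T$ be the $j$th one-block matrix of [L1]. Let $\mathrm{in}$ consist of the two columns $q_1,q_2$ to be removed, and take $\Gamma_{\mathrm{in}}=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

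Then $M_w=0$ unless $w$ is a path. For a path, its only nonzero block is the product along $w$, with one minus sign for each starred letter and each passage from $q_2$ to $q_1$. Only closed paths have $\Phi_c\ne1$, and they are not symmetric because $M_a\Gamma M_{a^*}=0$. This is the decomposition formula of [L1], with explicit signs and with admissibility replaced by the equation of multidegrees.

The coefficients $e_k(c)$ for symmetric $c$ cannot be avoided. For alternating $2\times2$ matrices $Y=yJ$ and $Z=zJ$ in characteristic two, every $\sigma_k$ of a word in $Y,Z$ lies in $\mathbb F_2[y^2,z^2]$. However, $\operatorname{Pf}Y\operatorname{Pf}Z=yz$.

## 3. The ring $F$

In the symplectic case put $\Bbbk=\mathbb Z$ and $\varepsilon=-1$. In the orthogonal case put $\Bbbk=\mathbb Z[\frac12]$ and $\varepsilon=1$. We first prove Theorem B for $A=\Bbbk$, and we extend scalars in $R$ and $F$ to $\Bbbk$.

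For $SO_n$, let $\mathcal M=\bigoplus_\beta Fp_\beta$, graded by the total length of words.

For an alternating matrix $Y$, put $\omega(Y)=\sum_{p<q}Y_{pq}\theta_p\theta_q$ in the exterior algebra on a basis $(\theta_p)$. Then $\exp\omega(Y)=\sum_I\operatorname{Pf}(Y_I)\theta_I$. Orthogonal evaluation on $\mathcal M$ extends to every size $\nu$ as
$$f\,\mathbf p(y)\longmapsto\operatorname{ev}(f)\,\omega(y(X))^h/h!\ \in\ \Bbbk[M_\nu^d]\otimes\Lambda^n\Bbbk^\nu.$$

**Lemma 1.** *For fixed $r$ and large $\nu$, evaluation is injective on $F_r$ and on $\mathcal M_r$.*

*Proof.* Work over $\mathbb Q$. By Newton's identities, $F_{\mathbb Q}$ is the polynomial ring on the $\operatorname{Tr}(w)$, with $w$ taken up to rotation and $*$. Also $\mathcal M_{\mathbb Q}=F_{\mathbb Q}\otimes\operatorname{Sym}^h\mathfrak m^-_{\mathbb Q}$. Evaluation commutes with linear substitutions of the $x_i$. By polarization it suffices to treat multilinear elements, with $d=r$.

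The multilinear monomials in the traces evaluate, up to sign, to distinct complete contractions of the $2r$ matrix indices.

A multilinear basis monomial of $\mathcal M_{\mathbb Q}$, paired with $n$ vectors, gives a nonzero multiple of a signed sum of $n!$ distinct complete contractions of $2r+n$ indices. Each contraction determines the monomial: its closed loops give the traces, and its open paths give the elements $w-w^*$.

Distinct complete contractions are linearly independent for large $\nu$, which proves both assertions. ∎

Evaluation turns $\mathbf D$ into the determinant. By Lemma 1, $\mathbf D$ is therefore multiplicative and satisfies the Schur complement formula and Amitsur's formula.

Write $\dagger$ for transposition combined with $*$. For a matrix $K$ with scalar entries, put $\mathbf y^K=(1-\mathbf yK)^{-1}\mathbf y$. As in §2,
$$\mathbf P(1-\mathbf y(K+K'))=\mathbf P(1-\mathbf yK)\,\mathbf P(1-\mathbf y^KK'),\qquad \mathbf y^{K+K'}=(\mathbf y^K)^{K'}.\tag{5}$$
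If $\mathbf y^\dagger=-\varepsilon\mathbf y$ and $K^T=-\varepsilon K$, then $(\mathbf y^K)^\dagger=-\varepsilon\mathbf y^K$.

**Lemma 2.** *Over $\mathbb Z$, the series $\mathbf D(1-\mathbf x)$ has coefficients in $F$. If $\mathbf x^\dagger=\mathbf x$, so does $\mathbf P(1-\mathbf x)$.*

*Proof.* Taking Schur complements preserves the condition $\mathbf x^\dagger=\mathbf x$. It reduces both statements to a generic element of $\mathfrak m$ or $\mathfrak m^+$.

Regard the words in this element as letters. Amitsur's formula writes $\mathbf D(1-\mathbf x)$ as a product of factors $\mathbf D(1-\tau w)$, where $\tau$ is a monomial and $w=c^l$ with $c$ primitive. These factors are integral, since
$$\mathbf D(1-t^lc^l)=\prod_{\zeta^l=1}D_c(\zeta t)\in F[[t^l]].$$

For an element of $\mathfrak m^+$, the involution groups the factors into equal pairs and fixed factors. For a fixed factor, $w^*$ is a rotation of $w$, so $c$ is symmetric. The displayed product is then the square of $\prod_\zeta\Phi_c(\zeta t)\in F[[t^l]]$. ∎

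In particular, $\mathbf P$ always has coefficients in $F[\frac12]$.

**The relations in Theorem B hold.** In (a), the series $\operatorname{ev}\mathbf P(1-ty)=\langle t\,y(X)J^{-1},J\rangle$ has degree at most $n$ in $t$. The same applies in (b), because
$$\begin{pmatrix}X&Y\\Z&X^T\end{pmatrix}=\begin{pmatrix}Y&-X\\X^T&-Z\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
is a product of two alternating matrices of size $2n$. Relation (2) is the congruence rule for Pfaffians. Relation (3) is the top coefficient of $\langle tY,Z\rangle$.

## 4. Invariants in exterior algebras

Fix a degree $r\geq1$ and a large integer $N\ge r$. Let $W$ be the free $\Bbbk$-module with basis $\theta_{a,l}$, where $a\in\{x_i,x_i^*\}$ and $1\le l\le N$. The group $H=GL_N^d\subset GL(W)$ acts by $h_i$ on the block $x_i$ and by $(h_i^T)^{-1}$ on the block $x_i^*$.

For $\alpha=(\alpha_1,\dots,\alpha_m)$, view $\Lambda^\alpha=\bigotimes_j\Lambda^{\alpha_j}W$ inside $\Lambda(W^{\oplus m})$, whose generators we write as $\theta^{(j)}_{a,l}$. For $k\geq1$, the coefficient of $s^k$ in the substitution $\theta^{(j)}\mapsto\theta^{(j)}+s\theta^{(j+1)}$ is a map
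$$\square_{j,k}:\Lambda^{(\dots,\alpha_j+k,\,\alpha_{j+1}-k,\dots)}\to\Lambda^\alpha.$$
Let $L_\alpha$ be the quotient of $\Lambda^\alpha$ by the images of all these maps.

We use the following standard facts. Throughout, $\mathbb F$ denotes an algebraically closed field over $\Bbbk$.

**(F1)** If $\alpha$ is a partition, then $L_\alpha$ is the Schur module of [ABW, §II.2]. It is free over $\Bbbk$, and $L_\alpha\otimes\mathbb F$ is the induced module $\nabla(\alpha')$, where $\alpha'$ is the conjugate partition. In particular $L_\alpha\otimes\mathbb Q$ is irreducible. If $\alpha_j<\alpha_{j+1}$ for some $j$, then $L_\alpha\otimes\mathbb Q=0$, since $\square_{j,1}$ is onto by $\mathfrak{sl}_2$-theory.

**(F2)** Good filtrations are preserved by tensor products and by restriction to Levi subgroups. A module with a good filtration has $H^1=0$. The dimension of its space of highest weight vectors of a given weight, and in particular of its invariants, depends only on its character [J, II.4]. The module $\operatorname{Sym}^k(E\otimes E')$ has a filtration with sections $L_\lambda E\otimes L_\lambda E'$, the Cauchy filtration [ABW, §III.1].

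**Lemma 3.** *For a partition $\alpha$ and $q\geq0$, the map $\Lambda^qW\otimes\Lambda^\alpha\to\Lambda^qW\otimes L_\alpha$ is onto on $H$-invariants.*

*Proof.* Over $\mathbb F$, the module $\Lambda^\alpha$ has a good $GL(W)$-filtration. Its highest weight $\alpha'$ has multiplicity one, and the filtration can be ordered with $\nabla(\alpha')$ on top. The submodule below the top has no vector of weight $\alpha'$, whereas every nonzero submodule of $\nabla(\alpha')$ has one. So this submodule is the kernel of the map to $L_\alpha\otimes\mathbb F$.

Hence the kernel, source and target of our map have good filtrations over $\mathbb F$. They keep them on restriction to the Levi subgroup $GL_N^{2d}$, and then to $H$ by the tensor product theorem. Thus the map is onto on invariants over $\mathbb F$.

Over $\Bbbk$, the invariants of the source and target are saturated submodules. By (F2), their ranks equal the dimensions of the invariants over $\mathbb F$. So they commute with base change to $\mathbb F$. A map of finitely generated $\Bbbk$-modules that is onto over every $\mathbb F$ is onto. ∎

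Let $C_{x_i}$ be the matrix on $W$ with the identity in block $(x_i,x_i^*)$ and zeros elsewhere. Let $T_{x_i}$ be generic $m\times m$ matrices. Put
$$C_{x_i^*}=\varepsilon C_{x_i}^T,\qquad T_{x_i^*}=-\varepsilon T_{x_i}^T,\qquad \mathcal T=\sum_aT_a\otimes C_a.$$
The matrix $\mathcal T$ is alternating, and
$$\Omega(T):=\exp\omega(\mathcal T)=\exp\sum_{i,j,j',l}(T_{x_i})_{jj'}\,\theta^{(j)}_{x_i,l}\,\theta^{(j')}_{x_i^*,l}.$$
The *weight* of a monomial in the entries of the $T_{x_i}$ records how often each index $j$ occurs, as a row or column index.

**Lemma 4.** *If $|\alpha|=2r$, the coefficients of the monomials of weight $\alpha$ in $\Omega(T)$ form a $\Bbbk$-basis of $(\Lambda^\alpha)^H$.*

*Proof.* They are invariant, and they span over $\mathbb Q$ by the first fundamental theorem for $GL_N$.

Given a monomial $\prod_{l=1}^r(T_{x_{i_l}})_{j_lj'_l}$, consider the basis vector
$$\prod_{l=1}^r\theta^{(j_l)}_{x_{i_l},l}\,\theta^{(j'_l)}_{x_{i_l}^*,l}.$$
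Its coefficient in $\Omega(T)$ is exactly that monomial, since only generators with the same $l$ are paired. So the proposed basis is linearly independent and spans a direct summand of $\Lambda^\alpha$. ∎

**Lemma 5.** *Let $\alpha$ be any composition of $2r$. Put $V=(\Lambda^\alpha)^H$, and let $V_0\subseteq V$ be spanned by the images of $H$-invariants under the maps $\square_{j,k}$. Every element of $V$ that vanishes in $L_\alpha\otimes\mathbb Q$ lies in $V_0$.*

*Proof.* Over $\mathbb Q$ this follows from complete reducibility. It therefore suffices to show that $V/V_0$ is torsion-free.

By Lemma 4, the map $\lambda\mapsto\lambda(\Omega(T)_\alpha)$ identifies $\operatorname{Hom}(V,\mathbb F)$ with the polynomials of weight $\alpha$ in $\mathbb F[T]$. The substitution defining $\square_{j,k}$ sends $\Omega(T)$ to $\Omega(gTg^T)$, where $g=1+sE_{j+1,j}$. Applying Lemma 4 to the sources of the $\square_{j,k}$, we see that $\lambda$ kills $V_0$ exactly when its polynomial is fixed by all these $g$.

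These elements generate a maximal unipotent subgroup of $GL_m$. So $\operatorname{Hom}(V/V_0,\mathbb F)$ is a space of highest weight vectors of fixed weight in $\mathbb F[T]_r$, for the congruence action. This module has a good filtration, by the Cauchy filtration and the tensor product theorem. The dimension of $\operatorname{Hom}(V/V_0,\mathbb F)$ is therefore independent of $\mathbb F$, so $V/V_0$ is torsion-free. ∎

## 5. Proof of B(a) and B(b) over $\Bbbk$

Let $G=Sp_{2n}$ and $\nu=2n$, or $G=O_n$ and $\nu=n$.

### 5.1. Vector invariants

Let $Z$ be a generic matrix indexed by the basis of $W$, alternating if $\varepsilon=-1$ and symmetric if $\varepsilon=1$. Put $S=\Bbbk[Z]$. Let $U$ be a generic $\nu\times2dN$ matrix. Define
$$\psi:S\to\Bbbk[U],\qquad Z\mapsto U^TBU.$$
This is equivariant for $GL(W)$, acting by $Z\mapsto g^TZg$ and $U\mapsto Ug$.

For a partition $\mu$, define a partition $\hat\mu$ and a square matrix $K$ whose size is the length of $\hat\mu$:

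* If $\varepsilon=-1$, then $\hat\mu=(2\mu_1,2\mu_2,\dots)$ and $K$ is the identity.
* If $\varepsilon=1$, then $\hat\mu=(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$ and $K$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Define the equivariant map
$$\varphi:\Lambda^{\hat\mu}\to S,\qquad\theta_I\mapsto\operatorname{Pf}((K\otimes Z)_I).$$
Up to sign, it forms products of Pfaffians of $Z$ of sizes $2\mu_j$, or of minors of $Z$ of sizes $\mu_j$. Order the partitions of a given integer lexicographically. Put $S_{\ge\mu}=\sum_{\lambda\ge\mu}\varphi(\Lambda^{\hat\lambda})$, and define $S_{>\mu}$ similarly.

We need two more published results.

**(F3)** The map $\varphi$ induces an isomorphism $L_{\hat\mu}\cong S_{\ge\mu}/S_{>\mu}$. This is the straightening law for Pfaffians and symmetric minors [DP1, §§5–6], [Bo].

**(F4)** The image of $\psi$ is $\Bbbk[U]^G$. Its kernel is generated by the Pfaffians of size $2n+2$, or by the minors of size $n+1$. It therefore equals $\sum_{\mu_1>n}\varphi(\Lambda^{\hat\mu})$. The ring $\Bbbk[U]^{SO_n}$ is generated over $\Bbbk[U]^{O_n}$ by the maximal minors of $U$ [DP1, Theorems 5.6, 5.7, 6.6, 6.7].

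### 5.2. From matrices to vectors

Define $\iota:\Bbbk[M_\nu^d]\to\Bbbk[U]$ by $a(X)\mapsto UC_aU^TB$ for each letter $a$. This is compatible with $*$ and is $G$-equivariant. Its image consists of $H$-invariants. It is injective for $N\ge\nu$, because suitable specializations of $U$ give arbitrary matrices $X_i$.

For $w=a_1\cdots a_l$, put $\hat w=C_{a_1}ZC_{a_2}\cdots ZC_{a_l}$, and extend linearly. Define
$$\rho:F\to S^H,\qquad\rho(D_c(t))=\det(1-t\hat cZ).$$
In the symplectic case this is defined over $\mathbb Z$, by §1.2 with $M_a=C_a$ and $\Gamma=Z$. Cyclic invariance of traces gives
$$\psi\rho=\iota\circ\operatorname{ev}.\tag{6}$$
This holds for every size $\nu$, and $\rho$ does not depend on $\nu$. By Lemma 1, we may therefore take $N$ so large that $\rho$ is injective on $F_r$.

Put $\mathbf y=\sum_aT_a\,a$, so that $\mathbf y^\dagger=-\varepsilon\mathbf y$. Extend $\varphi$ to the whole exterior algebra by the same formula. Then
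$$\varphi(\Omega(T))=\langle\mathcal T,K\otimes Z\rangle=\rho\big(\mathbf P(1-\mathbf yK)\big),\tag{7}$$
because the last two expressions both square to $\det(1-\sum_aT_aK\otimes C_aZ)$.

For $\mu\vdash r$, let $F(\mu)$ be the span of the coefficients of weight $\hat\mu$ in $\mathbf P(1-\mathbf yK)$. By Lemma 2, $F(\mu)\subseteq F_r$. Lemmas 3 and 4, together with (F3) and (7), show that $\rho(F(\mu))$ lies in $S_{\geq\mu}$ and maps onto $(S_{\ge\mu}/S_{>\mu})^H$. By (F4), $(\ker\psi)_r$ is a term of the filtration. Induction along the filtration now gives
$$\psi(S_r)^H=\psi\rho(F_r),\qquad(\ker\psi)_r^H=\sum_{\mu_1>n}\rho(F(\mu)).\tag{8}$$

### 5.3. Generators and relations

Let $f$ be a $G$-invariant of degree $r$. Then $\iota(f)\in\psi(S_r)^H$ by (F4). By (6), (8) and the injectivity of $\iota$, we get $f\in\operatorname{ev}(F_r)$.

Now let $f\in F_r$ satisfy $\operatorname{ev}f=0$. By (6), (8) and the injectivity of $\rho$, we get $f\in\sum_{\mu_1>n}F(\mu)$. It remains to show that each such $F(\mu)$ lies in the stated ideal.

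Write $K=K'+K_1$, where $K_1$ is the first diagonal block, of size $1$ or $2$, extended by zero. By (5),
$$\mathbf P(1-\mathbf yK)=\mathbf P(1-\mathbf yK')\sum_k(-1)^k\pi_k(Y),$$
where $Y$ is the first diagonal block of $\mathbf y^{K'}K_1$.

The first factor does not involve the indices of the first block. Every monomial of $Y$ contains these indices exactly twice in total. So only the term $k=\mu_1$ contributes to weight $\hat\mu$.

Finally, $(\mathbf y^{K'})^\dagger=-\varepsilon\mathbf y^{K'}$. In the symplectic case this says $Y^*=Y$. In the orthogonal case it says that $Y$ has the form in B(b). So for $\mu_1>n$, the series $\pi_{\mu_1}(Y)$ is a specialization of a stated relation. This proves (a) and (b) over $\Bbbk$. ∎

## 6. Proof of B(c) over $\Bbbk$

Let $n=2h$. A reflection splits the $SO_n$-invariants into the $O_n$-invariants and the *odd* invariants, on which it acts by $-1$. Modulo (3), every element of $F[p_\beta]$ lies in $F+\mathcal M$.

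Let $\mathcal R\subseteq\mathcal M$ be the $F$-submodule generated by the coefficients of (2). By part (b), it suffices to show that evaluation maps $\mathcal M$ onto the odd invariants with kernel $\mathcal R$.

### 6.1. The filtration

Put $S'=\Lambda^nW\otimes S_{r-h}$. Filter it by $S'_{\ge\mu}=\Lambda^nW\otimes S_{\ge\mu}$, for $\mu\vdash r-h$. Extend $\psi$ to $S'$ and $\rho$ to $\mathcal M_r$ by
$$\psi(\theta_I\otimes f)=\det(U^I)\,\psi(f),\qquad\rho(f\,\mathbf p(y))=\rho(f)\,\omega(\hat y)^h/h!,$$
where $U^I$ consists of the columns of $U$ in $I$. Then $\rho(\mathcal M_r)\subseteq(S')^H$.

Since $U\hat yU^T=\iota(y(X))$, identity (6) still holds. It also holds in every size $\nu$, if $\det(U^I)$ is read as the wedge product of the columns. So Lemma 1 makes $\rho$ injective on $\mathcal M_r$ for large $N$.

Put $\alpha=(n,\hat\mu)$, with the new tensor factor numbered $0$. Extend $K$ by a zero row and column numbered $0$, and enlarge $T$ and $\mathbf y$ accordingly. Put $\varphi'=1\otimes\varphi:\Lambda^\alpha\to S'$.

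Apply (4) with $M=\mathcal T$ and $\Gamma=K\otimes Z$, taking for $\mathrm{out}$ each $n$-element set of indices in factor $0$. On the part of $\Omega(T)$ of degree $n$ in that factor, we obtain
$$\varphi'(\Omega(T))=\rho(\mathbf G(\mathbf y)),\qquad\mathbf G(\mathbf y):=\mathbf P(1-\mathbf yK)\;\mathbf p\big((\mathbf y^K)_{00}\big).\tag{9}$$

By (F3), $\varphi'$ maps the image of $\square_{j,k}$ into $S'_{>\mu}$ for $j\ge1$. Also $\psi\varphi'\square_{0,k}=0$, because this expression is alternating in $n+k$ columns of $U$. So there is a surjection
$$L_\alpha\longrightarrow\psi(S'_{\ge\mu})/\psi(S'_{>\mu}).\tag{10}$$

If $\mu_1>n$, then the target is zero by (F4), and $L_\alpha\otimes\mathbb Q=0$ by (F1).

If $\mu_1\le n$, then (10) is an isomorphism. To see this, note that the highest weight vector of $\Lambda^\alpha$ maps to a nonzero element of $\Bbbk[U]$: a maximal minor of $U$ times principal minors of $U^TU$ of sizes $\mu_j\le n$. Its weight $\alpha'$ does not occur in $\Lambda^\beta$ for any partition $\beta>\alpha$, so it does not occur in $\psi(S'_{>\mu})$. Thus (10) is nonzero over $\mathbb Q$. It is then injective, because $L_\alpha$ is a lattice in an irreducible module.

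Lemmas 3 and 4, together with (9), now give $\psi(S')^H=\psi\rho(\mathcal M_r)$. If $f$ is an odd invariant of degree $r$, then $\iota(f)\in\psi(S')^H$ by (F4). This proves surjectivity.

### 6.2. The key computation

**Lemma 6.** *Suppose $\mu$ is nonempty, and let $g=1+sE_{10}$. Then $\mathbf G(g\mathbf yg^T)\equiv\mathbf G(\mathbf y)$ coefficientwise modulo $\mathcal R$.*

*Proof.* We have $g^TKg=K+\Delta$ with $\Delta=s(E_{02}-E_{20})$. Also $(g\mathbf yg^T)^K=g\,\mathbf y^{K+\Delta}g^T$, and congruence by $g$ does not change the $(0,0)$ entry. With $\mathbf u=\mathbf y^K$, formula (5) gives
$$\mathbf G(g\mathbf yg^T)=\mathbf P(1-\mathbf yK)\,\mathbf P(1-\mathbf u\Delta)\,\mathbf p(v),\qquad v=(\mathbf u^\Delta)_{00}.$$

Only the rows and columns $0$ and $2$ matter in the last two factors. On these rows and columns write
$$\mathbf u=\begin{pmatrix}y&x\\-x^*&z\end{pmatrix},\qquad1-\mathbf u\Delta=\begin{pmatrix}a&-sy\\sz&a^*\end{pmatrix},\qquad a=1+sx,$$
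where $y^*=-y$ and $z^*=-z$. We must show that $\mathbf P(1-\mathbf u\Delta)\,\mathbf p(v)\equiv\mathbf p(y)$.

Put $v'=1+s(\mathbf u^\Delta)_{20}$. The first column of the equation $(1-\mathbf u\Delta)\mathbf u^\Delta=\mathbf u$ gives
$$av=yv',\qquad s^2zv+a^*v'=1.$$
Hence $v=(1+s^2y_1z)^{-1}y_1$, where $y_1=a^{-1}y(a^*)^{-1}$.

The binomial series $b=(1+s^2y_1z)^{1/2}$ is defined over $\mathbb Z[\frac12]$ and satisfies $by_1=y_1b^*$. So $v=b^{-1}y_1(b^*)^{-1}$, and
$$y=(ab)\,v\,(ab)^*.$$
The Schur complement formula gives
$$\mathbf D(1-\mathbf u\Delta)=\mathbf D(a^*)\,\mathbf D\big(a+s^2y(a^*)^{-1}z\big)=\mathbf D(a)^2\,\mathbf D(b)^2.$$
Thus $\mathbf P(1-\mathbf u\Delta)=\mathbf D(ab)$. The required congruence is the specialization $\mathbf D(ab)\,\mathbf p(v)\equiv\mathbf p\big((ab)v(ab)^*\big)$ of (2). ∎

### 6.3. The kernel

We show by descending induction on $\mu$ that every $\eta\in(S'_{\ge\mu})^H$ with $\psi(\eta)=0$ lies in $\rho(\mathcal R_r)$.

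By Lemma 3 with $q=n$, there is $\xi\in(\Lambda^\alpha)^H$ with $\eta\equiv\varphi'(\xi)$ modulo $S'_{>\mu}$. The map (10) kills $\xi$. In both cases of §6.1, it follows that $\xi$ vanishes in $L_\alpha\otimes\mathbb Q$. By Lemma 5,
$$\xi=\sum_{j,k}\square_{j,k}(\xi_{j,k})$$
with $H$-invariant elements $\xi_{j,k}$.

The terms with $j\ge1$ are mapped by $\varphi'$ into $S'_{>\mu}$. By Lemma 4 and (9), $\varphi'\square_{0,k}(\xi_{0,k})$ is the image under $\rho$ of a combination of coefficients of $\mathbf G(g\mathbf yg^T)$ at monomials of degree $k\geq1$ in $s$. These coefficients lie in $\mathcal R$ by Lemma 6.

Subtracting an element of $\rho(\mathcal R_r)$ from $\eta$ therefore leaves an element of $(S'_{>\mu})^H\cap\ker\psi$. This completes the induction.

If $f\in\mathcal M_r$ and $\operatorname{ev}f=0$, it follows that $\rho(f)\in\rho(\mathcal R_r)$. Since $\rho$ is injective, $f\in\mathcal R$. This proves (c) over $\Bbbk$. ∎

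## 7. Arbitrary base rings

It remains to check that the invariants commute with base change from $\Bbbk$.

Let $G$ be $Sp_{2n}$ or $SO_n$, and let $V=\Bbbk[M_\nu^d]_r$. By (F2), $V\otimes\mathbb F$ has a good $GL_\nu$-filtration. Restriction to $G$ preserves good filtrations, for $Sp$ in every characteristic and for $SO$ in characteristic different from two [D2, Br]. So $\dim(V\otimes\mathbb F)^G$ is independent of $\mathbb F$.

The invariants are the kernel of the map $V\to V\otimes\Bbbk[G]$ given by the coaction minus the trivial coaction. Its target is flat, and its kernel has the same dimension over every $\mathbb F$. Its cokernel is therefore torsion-free, hence flat. So the kernel commutes with every base change.

The $O_n$-invariants are cut out of the $SO_n$-invariants by an idempotent over $\mathbb Z[\frac12]$, so they also commute with base change. This completes the proof of Theorem B. ∎

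## 8. Two conjectures

### 8.1. Characteristic two

Consider the polynomial ring over a field on symbols $\sigma_k(c)$, where $k\geq1$ and $c$ is a cycle. A *free relation* is an element that vanishes under symplectic evaluation in every size.

**Corollary C** ([L4, Conjecture 1.2]). *In characteristic two, the ideal of free relations is generated by the $\sigma_k(c)$ with $c$ symmetric and $k$ odd.*

*Proof.* Let $A$ be the field. Evaluation factors through $A\otimes F$, by $\sum_k(-t)^k\sigma_k(c)\mapsto D_c(t)$. The relations in B(a) have degree greater than $n$. So the free relations are exactly the kernel of this map to $A\otimes F$.

For nonsymmetric $c$, the map sends $\sigma_k(c)$ to $e_k(c)$. For symmetric $c$, it sends $\sigma_{2k}(c)$ to $e_k(c)^2$ and the odd coefficients to zero. The nonzero images are algebraically independent. ∎

The same argument shows that for $n\ge2$ the invariant $e_1(x_1x_1^*)$ is not a polynomial in the $\sigma_k$ of words in characteristic two. The usual statement that these generate the symplectic matrix invariants, as in [L5, Theorem 2.1(c)], therefore needs the characteristic to be different from two. Theorem B(a) supplies the missing generators.

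### 8.2. Symplectic determinant laws

Let $\frac12\in A$, and let $E$ be an $A$-algebra with involution, with symmetric part $E^+$. A *weak symplectic determinant law* [MQ] is a pair $(D,P)$ such that:

* $D:E\to A$ is a $*$-invariant multiplicative polynomial law, homogeneous of degree $2n$;
* $P:E^+\to A$ is a polynomial law, homogeneous of degree $n$, with $P^2=D$ on $E^+$ and $P(1)=1$.

Let $\operatorname{CH}(P)$ be the ideal generated by the coefficients of $P(t-y)|_{t=y}$, for $y=\sum t_iy_i$ with $y_i\in E^+$. The ideal $\ker D$ consists of those $u$ for which $D(1+uu')=1$ for all $u'$ in all scalar extensions of $E$ [C, Lemma 1.19]. The pair is a *symplectic determinant law* if $\operatorname{CH}(P)\subseteq\ker D$. Moakher and Quast conjecture that this condition always holds.

For a group $\Pi$, give $A[\Pi]$ the involution $\gamma^*=\gamma^{-1}$. A Lafforgue *$Sp_{2n}$-pseudocharacter* is a family of homomorphisms $\mathbb Z[\frac12][Sp_{2n}^d]^{Sp_{2n}}\to A$, indexed by $d\geq1$ and $\gamma\in\Pi^d$, that is compatible with substitution of words. In [MQ], pseudocharacters are mapped injectively to symplectic determinant laws, by matching characteristic polynomials. The map is shown there to be bijective when $A$ is reduced or contains $\mathbb Q$.

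**Corollary D.** *Let $A$ be any commutative $\mathbb Z[\frac12]$-algebra.*

1. *Every weak symplectic determinant law is a symplectic determinant law.*
2. *For every group $\Pi$, the map from $Sp_{2n}$-pseudocharacters to symplectic determinant laws on $A[\Pi]$ is bijective.*

*Proof.* Put $\mathcal O=\mathbb Z[\frac12][M_{2n}^d]$ and $\mathcal I_d=\mathcal O^{Sp_{2n}}$. Fix a weak law $(D,P)$ and a tuple $\gamma\in E^d$. Define $\kappa_\gamma:F[\frac12]\to A$ by
$$D_c(t)\mapsto D(1-t\,c(\gamma)).$$

The law $D$ satisfies $D(1-uv)=D(1-vu)$ and Amitsur's formula [C, Lemma 1.12]. By multiplicativity it also satisfies the formula for powers in Lemma 2. So $\kappa_\gamma$ is well defined, and $\kappa_\gamma\mathbf D(1-x)=D(1-x(\gamma))$ for generic $x\in\mathfrak m$.

Square roots with constant term $1$ are unique, since $\frac12\in A$. Hence $\kappa_\gamma\mathbf P(1-ty)=P(1-t\,y(\gamma))$ for generic $y\in\mathfrak m^+$. The right side has degree at most $n$ in $t$. By Theorem B(a), $\kappa_\gamma$ factors through $\mathcal I_d$. By homogeneity,
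$$\kappa_\gamma(\det u(X))=D(u(\gamma))\qquad\text{for generic }u\in R.\tag{11}$$

Since (11) determines $\kappa_\gamma$, for any tuple $u=(u_1,\dots,u_e)$ in $R[\frac12]$ and any $f\in\mathcal I_e$ we have
$$\kappa_\gamma\big(f(u(X))\big)=\kappa_{u(\gamma)}(f).\tag{12}$$

*Part 1.* Write $y_i=\gamma_i+\gamma_i^*$, and put $y=\sum t_i(x_i+x_i^*)$. The corresponding generators of $\operatorname{CH}(P)$ are the images in $E$ of the coefficients $\chi\in\mathcal I_d\otimes R$ of
$$\sum_{k=0}^n(-1)^k\pi_k(y)\,y^{n-k}.$$
The Pfaffian Cayley–Hamilton theorem [P, §10] gives $\chi(X)=0$.

Given $u'$ in a scalar extension of $E$, enlarge $\gamma$ so that $u'$ is a linear combination of its entries. Specializing the coefficients in (11) then gives $D(1+\chi(\gamma)u')=1$. So $\operatorname{CH}(P)\subseteq\ker D$.

*Part 2.* Let $E=A[\Pi]$ and $\gamma\in\Pi^d$. The restriction map $\mathcal I_d\to\mathbb Z[\frac12][Sp_{2n}^d]^{Sp_{2n}}$ is onto, because the target is generated by the $\sigma_k$ of words [Z2, MQ]. We show that $\kappa_\gamma$ kills its kernel.

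Put $u_i=x_ix_i^*-1$. Let $\mathfrak a\subseteq\mathcal I_d$ be the ideal generated by the $\sigma_k(u_i(X))$ with $k\ge1$. Since $u_i(\gamma)=0$, we have $\kappa_\gamma(\mathfrak a)=0$.

The Rees algebra $\bigoplus_l\mathfrak a^l\mathcal O$ is a cyclic equivariant module over a polynomial ring $\mathcal O[\tau_1,\dots,\tau_s]$, where the invariant variables $\tau_j$ act as the generators of $\mathfrak a$. By Seshadri's finiteness theorem [S, Theorem 2], its invariants form a finitely generated $\mathcal I_d[\tau_1,\dots,\tau_s]$-module. Hence $\mathfrak a^l\mathcal O\cap\mathcal I_d\subseteq\mathfrak a$ for some $l\geq1$.

Let $q(u)$ be the binomial series $(1+u)^{-1/2}$ truncated modulo $u^{2nl}$, and put $\tilde x_i=q(u_i)x_i$. Then $\tilde x_i(\gamma)=\gamma_i$, and $\tilde x_i\tilde x_i^*-1$ is divisible by $u_i^{2nl}$. By the Cayley–Hamilton theorem, $u_i(X)^{2nl}$ has entries in $\mathfrak a^l\mathcal O$. So the matrices $\tilde x_i(X)$ are symplectic modulo $\mathfrak a^l\mathcal O$.

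If $f\in\mathcal I_d$ vanishes on $Sp_{2n}^d$, it follows that $f(\tilde x(X))\in\mathfrak a^l\mathcal O\cap\mathcal I_d\subseteq\mathfrak a$. By (12),
$$\kappa_\gamma(f)=\kappa_\gamma\big(f(\tilde x(X))\big)=0.$$

By (12) again, the maps $\kappa_\gamma$ form a pseudocharacter. It has the same characteristic polynomials as $D$. These determine $D$ by Amitsur's formula, and $D$ determines $P$. The injective map of [MQ] is therefore onto. ∎

## References

[A] S. A. Amitsur, On the characteristic polynomial of a sum of matrices, *Linear Multilinear Algebra* 8 (1980).

[ABW] K. Akin, D. Buchsbaum, J. Weyman, Schur functors and Schur complexes, *Adv. Math.* 44 (1982).

[AR] A. Adamovich, G. Rybnikov, Tilting modules for classical groups and Howe duality in positive characteristic, *Transform. Groups* 1 (1996).

[Bo] G. Boffi, On some plethysms, *Adv. Math.* 89 (1991).

[Br] J. Brundan, Dense orbits and double cosets, in *Algebraic Groups and their Representations*, Kluwer, 1998.

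[C] G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in LMS Lecture Note Series 414, 2014.

[D1] S. Donkin, Invariants of several matrices, *Invent. Math.* 110 (1992).

[D2] S. Donkin, On tilting modules and invariants for algebraic groups, in *Finite Dimensional Algebras and Related Topics*, Kluwer, 1994.

[DP1] C. De Concini, C. Procesi, A characteristic free approach to invariant theory, *Adv. Math.* 21 (1976).

[DP2] C. De Concini, C. Procesi, *The Invariant Theory of Matrices*, AMS, 2017.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[L1] A. A. Lopatin, On block partial linearizations of the pfaffian, arXiv:math/0608747.

[L2] A. A. Lopatin, Invariants of quivers under the action of classical groups, arXiv:math/0608750.

[L3] A. A. Lopatin, Relations between $O(n)$-invariants of several matrices, arXiv:0902.4266.

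[L4] A. A. Lopatin, Free relations for matrix invariants in modular case, arXiv:1011.5201.

[L5] A. A. Lopatin, Identities for matrix invariants of the symplectic group, arXiv:1303.0896.

[MQ] M. Moakher, J. Quast, Symplectic determinant laws and invariant theory, arXiv:2310.15822.

[O] S. Okada, Pfaffian formulas and Schur $Q$-function identities, arXiv:1706.01029.

[P] C. Procesi, The invariant theory of $n\times n$ matrices, *Adv. Math.* 19 (1976).

[RS] C. Reutenauer, M.-P. Schützenberger, A formula for the determinant of a sum of matrices, *Lett. Math. Phys.* 13 (1987).

[S] C. S. Seshadri, Geometric reductivity over arbitrary base, *Adv. Math.* 26 (1977).

[W] M. Weidner, Pseudocharacters of classical groups, arXiv:1809.03644.

[Z1] A. N. Zubkov, On a generalization of the Razmyslov–Procesi theorem, *Algebra and Logic* 35 (1996).

[Z2] A. N. Zubkov, Invariants of an adjoint action of classical groups, *Algebra and Logic* 38 (1999).

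[Z3] A. N. Zubkov, Invariants of mixed representations of quivers II, *J. Algebra Appl.* 4 (2005).
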